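\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[top=1.3in, bottom=1in, left=1in, right=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\referenza}{}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem \referenza}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Sc}{S^{Ch}}
\newcommand{\HConf}{\mathcal{H}\mathrm{Conf}}
\newcommand{\HIsom}{\mathcal{H}\mathrm{Isom}}

\title{On the Chern-Yamabe problem in non-positive degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Angella, Calamai, and Spotti: on a compact complex manifold, a Hermitian conformal class of non-positive Gauduchon degree contains a metric of constant Chern scalar curvature, unique up to scaling. The proof rests on one inequality: solving a linear equation squares the uniform distance of the curvature from $-1$. The conformal factor is then the sum of a series. No continuity path, flow, barrier, or extraction of subsequences is needed.
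\end{abstract}

\maketitle

\section*{Introduction}

The aim of this note is to simplify the construction of Hermitian metrics with constant non-positive Chern scalar curvature.

\medskip

Let $X$ be a compact connected complex manifold of complex dimension $n\geq 2$, and let $\{\omega\}$ be a conformal class of Hermitian metrics. The \emph{Chern-Yamabe problem}, posed by D.~Angella, S.~Calamai, and C.~Spotti in \cite{acs}, asks for a metric in $\{\omega\}$ whose Chern scalar curvature $\Sc$ is constant. The sign of the constant has to be that of the \emph{Gauduchon degree} $\Gamma_X(\{\omega\})$, the total Chern scalar curvature of the Gauduchon metric of unit volume in the class. The main result of \cite{acs} (Theorems 3.1 and 4.1 there) is the following.

\renewcommand{\referenza}{\ref{thm:main}}
\begin{thm*}
If $\Gamma_X(\{\omega\})\leq 0$, then $\{\omega\}$ contains a metric of constant Chern scalar curvature. This metric is unique up to scaling, and it is preserved by every biholomorphism preserving $\{\omega\}$.
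\end{thm*}

The hypothesis holds for all conformal classes when the Kodaira dimension is non-negative, see Corollary \ref{cor:kod}. It cannot be dropped: J.~Chen and J.~Wang \cite{chen-wang} have recently found a class of positive degree on a Hopf surface with no solution.

\medskip

In degree zero the problem is linear. In negative degree, we know of three earlier approaches. The first is the continuity method of \cite{acs}, see also \cite{lejmi-upmeier} and the lecture notes \cite[\S3.2]{angella}. It uses the implicit function theorem for openness, and a priori bounds with the Ascoli-Arzel\`a theorem for closedness. The second is parabolic: one proves long-time existence and convergence for a flow \cite{lejmi-maalaoui, yu}. The third, and the shortest, is the method of sub- and supersolutions of J.~L.~Kazdan and F.~W.~Warner \cite{kazdan-warner}, adapted to the Chern Laplacian by E.~Fusi \cite[Theorem 2.3]{fusi}. There one chooses two barriers and a large auxiliary constant, shows inductively that a sequence of approximate solutions is monotone and trapped between the barriers, bounds it in $W^{2,p}$, obtains a limit by compactness, and proves that the limit is smooth.

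\medskip

All these arguments begin by estimating the conformal factor. We estimate the curvature instead, and we change the reference metric at each step. Let $L_\omega$ be $n/2$ times the Chern Laplacian of $\omega$, and let $\delta(\omega):=\max_X|\Sc(\omega)+1|$. Solve the linear equation
$$ L_\omega u+u=-\left(\Sc(\omega)+1\right) . $$
The maximum principle gives $|u|\leq\delta(\omega)$, and the curvature of the new metric is a function of $u$ alone:
$$ \Sc(e^u\omega)=-(1+u)\,e^{-u} . $$
Since $1-t^2\leq(1+t)e^{-t}\leq 1$ for $t\geq-1$, it follows that
$$ \delta(e^u\omega)\leq\delta(\omega)^2 \qquad\text{whenever } \delta(\omega)\leq1 . $$
The point is that there is no constant in this inequality. So the iteration converges as soon as $\delta<1$, and this is not a smallness assumption: \emph{every} metric of negative Chern scalar curvature satisfies it after scaling.

The non-linear part of the proof is thus reduced to Lemma \ref{lem:square} and the summation of a series. Besides Gauduchon's theorem, which is needed to define the degree, we quote two textbook facts on linear elliptic operators, stated in Section \ref{subsec:linear}. The earlier proofs use them too.

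\medskip

The step above is Newton's method, whose use for such equations is classical. It is the quasilinearization of R.~Kalaba \cite{kalaba}, and it was applied to $\Delta u=e^u$ in the plane in \cite{bjk}; for its use in K\"ahler geometry see \cite[\S6.3.2]{rubinstein}. Solving $\Delta u=e^u$ through a sequence of linear equations controlled by the maximum principle goes back to H.~Poincar\'e \cite{poincare}, and applying the maximum principle to the curvature is familiar from the Ricci flow on surfaces \cite{hamilton}. The linear step in Section \ref{sec:zero} is taken from \cite{acs}, and the arguments for uniqueness and invariance in Section \ref{sec:unique} are standard; we prove all of them in full. Our contribution is the constant-free estimate of Lemma \ref{lem:square}, which we have not seen elsewhere, and the existence proof it yields.

\medskip

Section \ref{sec:prelim} fixes the notation. Sections \ref{sec:zero} and \ref{sec:neg} prove existence in zero and in negative degree respectively. Section \ref{sec:unique} completes the proof of the theorem and ends with two remarks.

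\section{Preliminaries and notation}\label{sec:prelim}

Throughout, $X$ is a compact connected complex manifold of complex dimension $n\geq2$. Metrics are smooth, functions are smooth and real-valued, and $\|\cdot\|$ is the supremum norm.

\subsection{Chern scalar curvature and Chern Laplacian}
For a Hermitian metric written locally as $\omega=\sqrt{-1}\,h_{i\bar j}\,dz^i\wedge d\bar z^j$, set
$$ \Sc(\omega):=-h^{i\bar j}\partial_i\partial_{\bar j}\log\det h , \qquad L_\omega u:=\frac n2\,\Delta^{Ch}_\omega u=-n\,h^{i\bar j}\partial_i\partial_{\bar j}u . $$
We have $L_\omega u\geq0$ at a maximum point of $u$, and $L_\omega u\leq0$ at a minimum point. From $\det(e^uh)=e^{nu}\det h$ we get
\begin{equation}\label{eq:conf}
\Sc(e^u\omega)=e^{-u}\left(\Sc(\omega)+L_\omega u\right) .
\end{equation}

\subsection{Linear elliptic theory}\label{subsec:linear}
We use the following two facts, valid for every Hermitian metric $\omega$; see, e.g., \cite[Appendix]{besse}.
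\begin{itemize}
\item[(F)] \emph{For $c\in\R$, the kernel and the cokernel of $L_\omega+c\colon\cC^\infty(X;\R)\to\cC^\infty(X;\R)$ have the same finite dimension.}
\item[(E)] \emph{For each integer $m\geq0$ there is $C=C(\omega,m)$ such that, for every $u\in\cC^\infty(X;\R)$,}
$$ \|u\|_{\cC^{m+1}}\leq C\left(\|L_\omega u\|_{\cC^m}+\|u\|\right) . $$
\end{itemize}
The first is the Fredholm alternative; the index is zero because $L_\omega$ has the principal symbol of a multiple of the Laplace-Beltrami operator. The second is a weak form of the usual elliptic estimate in $W^{m+2,p}$, which embeds in $\cC^{m+1}$ for $p>2n$.

\subsection{Gauduchon degree}
By \cite[Th\'eor\`eme 1]{gauduchon-1977}, the class $\{\omega\}$ contains exactly one metric $\eta$ with $\partial\overline\partial\eta^{n-1}=0$ and $\int_Xd\mu_\eta=1$, where $d\mu_\eta$ is the volume form. The Gauduchon degree and the normalized conformal class are
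$$ \Gamma=\Gamma_X(\{\omega\}):=\int_X\Sc(\eta)\,d\mu_\eta , \qquad \{\omega\}_1:=\left\{e^f\eta \;\middle|\; \int_Xe^f\,d\mu_\eta=1\right\} . $$
Each metric in $\{\omega\}$ has exactly one constant multiple in $\{\omega\}_1$. For every function $u$,
\begin{equation}\label{eq:green}
\int_XL_\eta u\,d\mu_\eta=0 , \qquad \int_Xu\,L_\eta u\,d\mu_\eta=n\int_X|\partial u|_\eta^2\,d\mu_\eta .
\end{equation}
Indeed, $(L_\eta u)\,\eta^n=-n^2\sqrt{-1}\,\partial\overline\partial u\wedge\eta^{n-1}$, so the first identity follows from Stokes' theorem and $\partial\overline\partial\eta^{n-1}=0$. The second follows by integrating $L_\eta(u^2)=2uL_\eta u-2n|\partial u|^2_\eta$.

\section{Existence for zero Gauduchon degree}\label{sec:zero}

The next lemma settles the case $\Gamma=0$. When $\Gamma<0$, it provides a metric of negative curvature.

\begin{lem}\label{lem:sign}
There is a function $g$ such that $\Sc(e^g\eta)=\Gamma e^{-g}$.
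\end{lem}

\begin{proof}
By \eqref{eq:green}, the kernel of $L_\eta$ consists of the constants, and its image is contained in the hyperplane of functions with zero integral. By (F), the image is the whole hyperplane. So we can solve $L_\eta g=\Gamma-\Sc(\eta)$, and \eqref{eq:conf} gives the claim.
\end{proof}

\section{Existence for negative Gauduchon degree}\label{sec:neg}

Recall that $\delta(\omega):=\|\Sc(\omega)+1\|$.

\begin{lem}\label{lem:square}
Let $\omega$ be a Hermitian metric with $\delta(\omega)\leq1$. Then there is a function $u$ such that
$$ \|u\|\leq\delta(\omega) , \qquad \Sc(e^u\omega)=-(1+u)\,e^{-u} , \qquad \delta(e^u\omega)\leq\delta(\omega)^2 . $$
\end{lem}

\begin{proof}
Evaluating at a maximum and at a minimum point of a function $v$, we find $\|v\|\leq\|L_\omega v+v\|$. Hence $L_\omega+1$ is injective, and by (F) it is surjective. Let $u$ solve
$$ L_\omega u+u=-\left(\Sc(\omega)+1\right) . $$
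Then $\|u\|\leq\delta(\omega)$, and \eqref{eq:conf} gives the formula for $\Sc(e^u\omega)$. Finally, since $1+u\geq0$ and $e^{\pm u}\geq1\pm u$,
$$ 1\geq(1+u)\,e^{-u}\geq(1+u)(1-u)=1-u^2 . $$
That is, $0\leq\Sc(e^u\omega)+1\leq u^2\leq\delta(\omega)^2$.
\end{proof}

\begin{prop}\label{prop:neg}
If $\Sc(\omega)<0$ everywhere, then $\{\omega\}$ contains a metric with $\Sc=-1$.
\end{prop}

\begin{proof}
Let $\omega_0:=\|\Sc(\omega)\|\,\omega$. Then $-1\leq\Sc(\omega_0)<0$, so $\delta_0:=\delta(\omega_0)<1$. Applying Lemma \ref{lem:square} repeatedly, we get functions $u_k$ and metrics $\omega_{k+1}=e^{u_k}\omega_k$ with
$$ \|u_k\|\leq\delta(\omega_k)\leq\delta_0^{2^k} . $$
Thus $\omega_k=e^{f_k}\omega_0$, where the sums $f_k:=u_0+\dots+u_{k-1}$ \textbf{converge uniformly} to a limit $f$.

The \textbf{convergence is smooth}. Indeed, by \eqref{eq:conf}, the identity $\Sc(\omega_{k+1})=-(1+u_k)e^{-u_k}$ reads
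\begin{equation}\label{eq:newton}
L_{\omega_0}f_{k+1}+\Sc(\omega_0)=-e^{f_k}\left(1+f_{k+1}-f_k\right) .
\end{equation}
If $(f_k)$ converges in $\cC^m$, then so does $(L_{\omega_0}f_k)$, by \eqref{eq:newton}. Then (E), applied to $f_k-f_\ell$, shows that $(f_k)$ converges in $\cC^{m+1}$. By induction, $f_k\to f$ in $\cC^\infty$.

Therefore $e^f\omega_0$ is a smooth metric, and $\delta(e^f\omega_0)=\lim_k\delta(\omega_k)=0$.
\end{proof}

\section{Uniqueness and proof of the main theorem}\label{sec:unique}

We write $\HConf(X,\{\omega\})$ for the group of biholomorphisms preserving the class $\{\omega\}$, and $\HIsom(X,\omega')$ for the group of those preserving a metric $\omega'$. Here is the complete statement.

\begin{thm}\label{thm:main}
Let $X$ be a compact connected complex manifold of complex dimension $n\geq2$, and let $\{\omega\}$ be a Hermitian conformal class with $\Gamma_X(\{\omega\})\leq0$. Then exactly one metric $\omega_p\in\{\omega\}_1$ has constant Chern scalar curvature. Moreover:
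\begin{itemize}
\item $\Sc(\omega_p)=\Gamma_X(\{\omega\})$;
\item $\HIsom(X,\omega_p)=\HIsom(X,\eta)=\HConf(X,\{\omega\})$.
\end{itemize}
In particular, the metrics of constant Chern scalar curvature in $\{\omega\}$ are the positive multiples of $\omega_p$, and their moduli space is a point.
\end{thm}

\begin{proof}
For \textbf{existence}, take the metric $e^g\eta$ of Lemma \ref{lem:sign}. If $\Gamma=0$, its curvature vanishes. If $\Gamma<0$, its curvature is negative, and Proposition \ref{prop:neg} applies. In both cases, rescale the resulting metric so that it lies in $\{\omega\}_1$.

\medskip

For \textbf{uniqueness}, let $e^f\eta\in\{\omega\}_1$ have constant curvature $\lambda$, that is, $L_\eta f+\Sc(\eta)=\lambda e^f$. Integration gives $\lambda=\Gamma$. If $e^{f'}\eta\in\{\omega\}_1$ is another such metric, then $L_\eta(f-f')=\Gamma(e^f-e^{f'})$, and \eqref{eq:green} yields
$$ n\int_X|\partial(f-f')|^2_\eta\,d\mu_\eta=\Gamma\int_X(f-f')(e^f-e^{f'})\,d\mu_\eta\leq0 . $$
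So $f-f'$ is constant, and it is zero by the normalization.

\medskip

For \textbf{invariance}, let $\phi\in\HConf(X,\{\omega\})$. Then $\phi^*\eta$ is a Gauduchon metric of unit volume in $\{\omega\}$, so $\phi^*\eta=\eta$. Hence $\phi^*\omega_p$ lies in $\{\omega\}_1$. It has constant curvature, so $\phi^*\omega_p=\omega_p$. Conversely, a biholomorphism preserving $\eta$ or $\omega_p$ preserves $\{\omega\}$.
\end{proof}

As in \cite{acs}, the theorem has the following consequence. The inequality $\Gamma\leq0$ in its proof is due to Gauduchon \cite{gauduchon-1981}.

\begin{cor}\label{cor:kod}
If $\mathrm{Kod}(X)\geq0$, then the conclusions of Theorem \ref{thm:main} hold for every Hermitian conformal class on $X$.
\end{cor}

\begin{proof}
Take a non-zero holomorphic section $s$ of $K_X^{\otimes m}$, for some $m\geq1$, and let $\omega':=e^g\eta$ be as in Lemma \ref{lem:sign}. At a maximum point of $|s|_{\omega'}$ we have $0\leq L_{\omega'}\log|s|^2_{\omega'}=-mn\,\Sc(\omega')=-mn\,\Gamma e^{-g}$. Hence $\Gamma\leq0$.
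\end{proof}

\begin{rmk}
The proof of Proposition \ref{prop:neg} comes with an explicit error bound:
$$ \|f-f_k\|\leq\sum_{j\geq k}\delta_0^{2^j}\leq\frac{\delta_0^{2^k}}{1-\delta_0^{2^k}} . $$
It depends only on the ratio between the extreme values of $\Sc(\omega)$. The threshold $\delta_0<1$ is sharp: a flat torus has $\delta=1$ and $\Gamma=0$, so its conformal class contains no metric with $\Sc=-1$.
\end{rmk}

\begin{rmk}
The assumption $n\geq2$ is used only to single out $\eta$. On a curve, \eqref{eq:green} holds for any metric $\eta$ of unit volume. The proofs of existence and uniqueness then apply unchanged, and give the metrics of constant curvature on compact Riemann surfaces of positive genus.
\end{rmk}

\end{document}
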